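\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}


\begin{document}
\title{A Baer--Suzuki theorem for arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be an element of an arbitrary group, and suppose that every
four conjugates of $g$ generate a nilpotent subgroup of class at most
$c$. We show that the normal closure of $g^e$ is locally nilpotent,
where $e$ depends only on $c$ and has no prime divisor greater than
$c$. In a torsion-free group one can take $e=1$. We deduce solvable
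analogues that use eight conjugates, again with no hypothesis on the
ambient group. As an application, an absolutely bounded number of
conjugates detects the solvable radical in every group of finite
virtual cohomological dimension.
\end{abstract}

\maketitle

\section{Introduction}

Our main result is a form of the Baer--Suzuki theorem that holds in
every group. We write $\HP(G)$ for the Hirsch--Plotkin radical of $G$,
its largest locally nilpotent normal subgroup.

\begin{thm}\label{thmA}
For each $c\ge1$ there is a positive integer $e$, with no prime
divisor greater than $c$, for which the following holds. Let $\calC$
be a conjugacy class of an arbitrary group $G$, and suppose that every
four elements of $\calC$ generate a nilpotent subgroup of class at
most $c$.
\begin{enumerate}
\item[(i)] We have $g^e\in\HP(G)$ for all $g\in\calC$.
\item[(ii)] If no subgroup generated by two elements of $\calC$ has an
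element of prime order $p\le c$, then $\gen{\calC}$ is locally
nilpotent.
\end{enumerate}
\end{thm}

Thus $\gen{\calC}$ is locally nilpotent if $G$ is torsion-free, or if
$\calC$ consists of $p$-elements with $p>c$.

In a finite group two conjugates suffice, by the Baer--Suzuki theorem.
Flavell, Guest and Guralnick \cite{FGG}, and independently Gordeev,
Grunewald, Kunyavski\u{\i} and Plotkin \cite{GGKP}, proved the
solvable analogue with four conjugates, for finite groups and for
linear groups. Other known extensions of the Baer--Suzuki theorem also
restrict the ambient group, for instance by a chain condition
\cite{Mam} or by requiring it to be radical (Theorem~\ref{plotkin}
below).

Without such a restriction there are two kinds of counterexample.
Golod's construction \cite{Gol} gives, for each $k$, a finitely
generated torsion-free group that is not nilpotent although its
$k$-generator subgroups are. So the bound on the class in
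Theorem~\ref{thmA} cannot be omitted. Also, by Ivanov's work \cite{Iv}
there are groups of exponent $2^n$ with an involution outside the
Hirsch--Plotkin radical (see \cite{Abd}, and compare \cite{MOS}). Any
two conjugates of this involution generate a $2$-group of bounded
order.

The earlier positive results for arbitrary groups that we know of
assume that every two conjugates of $g$ generate a subgroup of class
at most $2$. In that case Abdollahi \cite{Abd} showed that
$g^p\in\HP(G)$ if $g$ is a $p$-element, and Jabara and Traustason
\cite{JT} showed that $g\in\HP(G)$ if $g$ has odd order.
Hadjievangelou and Traustason \cite{HT} showed that $g\in\HP(G)$ if,
in addition, every three conjugates generate a subgroup of class at
most $3$. We reduce the case of arbitrary $c$ to their theorem.

The route, from an ad-nilpotent element through a Jordan algebra to a
sandwich, comes from the work of Kostrikin \cite{Kos} and Zelmanov
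(see \cite[Section 2]{Zel}) on the restricted Burnside problem. Two
things are different here. First, the graded Lie ring of $G$ is of no
use, since $G$ might be simple. We work instead in a Lie algebra
attached to a generic quadruple of conjugates. Second, there is no
identity on $G$ to linearize. Its place is taken by derivations that
come from conjugating one member of the quadruple at a time. Four
conjugates are enough because the sandwich we construct can be written
in terms of just two.

Theorem~\ref{thmA} leads to versions of the theorem of \cite{FGG,GGKP}
for arbitrary groups. Neither Theorem~\ref{thmA} nor the next result
depends on the classification of finite simple groups.

\begin{thm}\label{thmB}
Let $\calC$ be a conjugacy class of an arbitrary group $G$.
\begin{enumerate}
\item[(i)] Suppose that every eight elements of $\calC$ generate a
group whose derived subgroup is nilpotent of class at most $c$ and has
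no element of prime order $p\le c$. Then $\gen{\calC}'$ is locally
nilpotent. If moreover every two elements of $\calC$ generate a
polycyclic group, then $\gen{\calC}$ is locally polycyclic.
\item[(ii)] Suppose that every eight elements of $\calC$ generate a
finite solvable group of Fitting height at most $n$ whose Sylow
$p$-subgroups have class less than $p$ for all $p$. Then every finite
subset of $\calC$ generates a finite solvable group.
\end{enumerate}
\end{thm}

It follows that, at the cost of passing to a power, polynomial growth
or linearity need only be assumed for a few conjugates at a time.

\begin{corollary}\label{local}
Let $g$ be an element of an arbitrary group and let $n\ge2$. There is
an integer $m\ge1$, depending only on $n$, such that the following
hold.
\begin{enumerate}
\item Suppose that, for every four conjugates of $g$ and every
$r\ge1$, the ball of radius $r$ in the group they generate has at most
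$nr^n$ elements. Then the normal closure of $g^m$ is locally
nilpotent.
\item Suppose that every eight conjugates of $g$ generate a solvable
group that embeds in $\GL(n,k)$ for some field $k$ of characteristic
$0$ or $p\ge n$. Then the normal closure of $g^m$ has locally
nilpotent derived subgroup.
\end{enumerate}
\end{corollary}

In groups of finite dimension neither a uniformity assumption nor a
power is needed.

\begin{corollary}\label{vcd}
Let $G$ be a group of finite virtual cohomological dimension. The
normal closure of $g\in G$ is solvable if and only if every $32$
conjugates of $g$ generate a solvable subgroup.
\end{corollary}

Our results fall short at the small primes: we have not been able to
decide whether one can always take $e=1$. A positive answer would
imply that a group of prime power exponent is locally finite as soon
as its $4$-generator subgroups are finite. We also do not know whether
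the numbers $4$, $8$ and $32$ can be lowered.

\section{Radicals and sandwiches}

Commutators and Lie products are left normed. If $\pi$ is a set of
primes, a \emph{$\pi$-number} is a positive integer whose prime
divisors lie in $\pi$. We use two standard facts about nilpotent
groups.
\begin{enumerate}
\item[(N1)] A finitely generated nilpotent group has a normal subgroup
without $\pi$-torsion whose index is a $\pi$-number.
\item[(N2)] A locally nilpotent group $N$ without $\pi$-torsion has a
$\pi$-completion $\widehat N$. This is a locally nilpotent group
containing $N$, in which $n$th roots exist and are unique for all
$\pi$-numbers $n$, and in which every element has an $n$th power in
$N$ for some $\pi$-number $n$. It is unique up to a unique isomorphism
over $N$.
\end{enumerate}

A group is \emph{radical} if it has an ascending normal series with
locally nilpotent factors. Iterating $\HP$ shows that every group $G$
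has a normal radical subgroup $R$ with $\HP(G/R)=1$. The following is
a consequence of a theorem of Plotkin.

\begin{theorem}\label{plotkin}
Suppose that $g$ lies in a normal radical subgroup $R$ of $G$ and that
$\gen{g,g^t}$ is nilpotent for all $t\in G$. Then $g\in\HP(G)$.
\end{theorem}

Indeed, $[t,g]\in\gen{g,g^t}$, so $g$ is a left Engel element. The
left Engel elements of the radical group $R$ lie in $\HP(R)$
\cite[Theorem 7.34]{Rob}, and $\HP(R)\le\HP(G)$.

\begin{lemma}\label{roots}
Suppose that every two conjugates of $g\in G$ generate a nilpotent
group without $\pi$-torsion. If $g^e\in\HP(G)$ for some $\pi$-number
$e$, then $g\in\HP(G)$.
\end{lemma}

\begin{proof}
Let $H$ and $N$ be the normal closures of $g$ and $g^e$, and let $T$
be the $\pi$-torsion subgroup of the locally nilpotent group $N$. A
subgroup generated by two conjugates of $g$ meets $T$ trivially, so
the hypotheses pass to $G/T$. By Theorem~\ref{plotkin} it is enough to
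show that $H/T$ is locally nilpotent. So we may assume that $T=1$.

Let $y$ be a conjugate of $g$. The group $N\gen{y}$ is radical, and
hence locally nilpotent by Theorem~\ref{plotkin}. Its quotient by its
$\pi$-torsion subgroup contains $N$ with index dividing $e$, and so
embeds in $\widehat N$ over $N$. Thus the automorphism of $\widehat N$
induced by $y$ is inner. It follows that $H/C_H(N)$ embeds in
$\widehat N/Z(\widehat N)$, which is locally nilpotent.

If $t\in C_H(N)$ then $y$ and $y^t$ have the same $e$th power. They
generate a nilpotent group without $\pi$-torsion, so $y=y^t$. Hence
$C_H(N)\le Z(H)$, and $H$ is locally nilpotent.
\end{proof}

The next theorem collects the two results on sandwich groups that we
need.

\begin{theorem}\label{sandwich}
{\rm (a) (Traustason \cite{Tr})} Let $S=\gen{s_1,s_2,s_3}$, and
suppose that $\gen{s_i,s_j^t}$ is nilpotent of class at most $2$ for
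all $i,j$ and all $t\in S$. Then $S$ is nilpotent.

{\rm (b) (Hadjievangelou and Traustason \cite{HT})} Suppose that every
two conjugates of $g\in G$ generate a nilpotent group of class at most
$2$, and every three generate a nilpotent group of class at most $3$.
Then $g\in\HP(G)$.
\end{theorem}

\begin{lemma}\label{classtwo}
There is a power $q$ of $2$ with the following property. If every two
conjugates of $g\in G$ generate a nilpotent group of class at most
$2$, then $g^q\in\HP(G)$.
\end{lemma}

\begin{proof}
Let $S$ be the largest group satisfying the hypothesis of
Theorem~\ref{sandwich}(a), and let $a,b,d\in\{s_1,s_2,s_3\}$. The
relations $[b,a,a]=[b^d,a,a]=1$ give $[b,a,a]=0$ and $[b,d,a,a]=0$ in
the Lie ring $\bigoplus\gamma_i(S)/\gamma_{i+1}(S)$. By the Leibniz
rule,
\[
   2[b,a,d,a]=2[[b,a],[d,a]]=[b,d,a,a]=0.
\]
A product of weight $4$ in three generators has a repeated entry, so
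these equations show that it is annihilated by $2$. As $S$ is
nilpotent and finitely generated, $\gamma_4(S)$ is a finite $2$-group.

By (N1) there is a power $q$ of $2$ such that
$\gen{s_1^q,s_2^q,s_3^q}$ meets $\gamma_4(S)$ trivially, and so has
class at most $3$. Any three conjugates of $g$ are the images of
$s_1,s_2,s_3$ under a homomorphism. Now apply
Theorem~\ref{sandwich}(b) to $g^q$.
\end{proof}

For the rest of this section, $c\ge4$, $\Lambda=\mathbb Z[1/c!]$, and
$M$ is a Lie algebra over $\Lambda$ that is nilpotent of class at most
$c$. Operators act on the right. We write $X,U,V,W$ for the adjoint
operators of elements $x,u,v,w$, so that $zX=[z,x]$.

The first assertion of the next lemma is a form of Kostrikin's descent
lemma; compare \cite{GG}. The proof uses a version of the weight
filtration of a nilpotent operator.

\begin{lemma}\label{filtration}
Let $x\in M$ and suppose that $X^{h+1}=0$, where $3\le h<c$.
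\begin{enumerate}
\item[(i)] If $u\in MX^h$ then $U^3=0$ and $MU^2\subseteq MX^h$.
\item[(ii)] If $w\in MX^h$ then there is $z\in M$ with $[z,x]=w$ and
$[w,z]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be an indeterminate. Since $M$ has class at most $c$, the map
$\theta=\exp(s^{-1}X)$ is an automorphism of the Lie algebra
$M[s,s^{-1}]$. Both $\theta$ and $\theta^{-1}$ have degree at most $h$
in $s^{-1}$. For $i\in\mathbb Z$ put
\[
   M_i=\{\,v(0) : v\in M[s],\ v\theta\in s^iM[s]\,\}.
\]
These submodules form a descending chain, with $M_{-h}=M$ and
$[M_i,M_j]\subseteq M_{i+j}$.

Suppose that $v\theta=s^if$ with $v,f\in M[s]$, so that
$v=s^if\theta^{-1}$. If $i>h$ then $v(0)=0$. If $i=h$ then
$v(0)=(-1)^hf(0)X^h/h!$. Hence $M_{h+1}=0$ and $M_h\subseteq MX^h$.
For any $i$, differentiating $v\theta=s^if$ with respect to $s$ gives
\[
   (vX+isv-s^2v')\theta=-s^{i+2}f'.
\]
Hence $M_iX\subseteq M_{i+2}$. It follows that $MX^h=M_h$ and
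$MX^{h-1}\subseteq M_{h-2}$.

If $u\in M_h$ then $MU^2\subseteq M_h$ and $MU^3\subseteq M_{2h}=0$.
This proves (i). For (ii), write $w=zX$ with $z\in MX^{h-1}$. Then
$[w,z]\in M_{2h-2}$, which is zero because $h\ge3$.
\end{proof}

Suppose that $u\in M$ and $U^3=0$. Since $6$ is invertible in
$\Lambda$, the following holds by \cite[Section 2]{FLGG}. The product
$v\circ z=\frac12[[v,u],z]$ makes $J=M/\ker U^2$ a Jordan algebra.
Writing bars for images in $J$ and braces for the Jordan triple
product, we have
\begin{equation}\label{jordan}
   \{\bar v,\bar z,\bar v\}=\tfrac14\,\overline{zU^2V^2}
   \qquad\text{and}\qquad
   (\ad(vU^2))^2=U^2V^2U^2
\end{equation}
for all $v,z\in M$. The next argument adapts Levitzki's argument for
nil rings of bounded index.

\begin{lemma}\label{levitzki}
Let $u,a\in M$ with $U^3=0$ and $aU^2\ne0$. Suppose that for every
$v\in M$ there is a derivation of $M$ sending $u$ to $0$ and $a$ to
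$[a,v]$. Then the subalgebra generated by $u$ and $a$ contains a
nonzero element $w\in MU^2$ with $W^2=0$.
\end{lemma}

\begin{proof}
The element $\alpha=\bar a$ of $J$ is nonzero, and it is nilpotent
because $M$ is. Choose $n\ge1$ with $\alpha^n\ne0=\alpha^{n+1}$.

Let $\beta=\bar z\in J$. There is a derivation of $M$ that kills $u$
and sends $a$ to $[a,-\frac12[z,u]]=z\circ a$. It commutes with $U$,
so it induces a derivation $\delta$ of $J$ with
$\delta(\alpha)=\alpha\circ\beta$. For $i,j\ge1$ put
$T_{i,j}=\{\alpha^i,\beta,\alpha^j\}$. Then $T_{i,j}=0$ if $i>n$ or
$j>n$. We have
\begin{align}
   \delta(\alpha^{n+1})&=\alpha^{n+1}\circ\beta
        +\sum_{i=1}^nT_{i,n+1-i},\label{id1}\\
   2\alpha^r\circ T_{i,j}&=T_{i+r,j}+T_{i,j+r}\qquad(r\ge1).\label{id2}
\end{align}
Indeed, once the left side of \eqref{id1} is expanded by the Leibniz
rule, both are Jordan identities in $\alpha$ and $\beta$ that are
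linear in $\beta$. By Macdonald's principle \cite{McC} they may be
checked in an associative algebra. There
$T_{i,j}=\frac12(\alpha^i\beta\alpha^j+\alpha^j\beta\alpha^i)$ and
both are immediate.

By \eqref{id1}, $\sum_{i=1}^nT_{i,n+1-i}=0$. We claim that
$T_{n,n}=0$. This is clear if $n=1$. If $n>1$, multiply the sum by
$2\alpha^{n-1}$ and use \eqref{id2} to get
\[
   0=\sum_{i=1}^n\bigl(T_{i+n-1,n+1-i}+T_{i,2n-i}\bigr)=2T_{n,n}.
\]
Thus $\{\alpha^n,J,\alpha^n\}=0$. Choose $v$ in the subalgebra
generated by $u$ and $a$ with $\bar v=\alpha^n$, and put $w=vU^2$.
Then $w\ne0$. The first equation in \eqref{jordan} gives
$U^2V^2U^2=0$, and the second gives $W^2=0$.
\end{proof}

\section{Proof of Theorem A}

Let $G$, $\calC$ and $c$ be as in Theorem~\ref{thmA}. If $c\le3$, all
commutators of weight $4$ in elements of $\calC$ are trivial. Then
$\gen{\calC}$ is nilpotent and we take $e=1$. So assume that $c\ge4$.
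Let $\pi$ be the set of primes $p\le c$, and let
$\Lambda=\mathbb Z[1/c!]$.

We recall the Mal'cev--Lazard correspondence; see
\cite[Chapters 9 and 10]{Kh}. The Baker--Hausdorff formula makes any
Lie $\Lambda$-algebra of class at most $c$ into a group, in which
\[
   v^n=nv\quad(n\in\mathbb Z),\qquad v^z=v\exp(\ad z).
\]
A subalgebra of class at most $2$ is a subgroup of class at most $2$.
Let $L$ be the free nilpotent Lie $\Lambda$-algebra of class $c$ on
generators $x,y,a,b$, and let $F$ be the subgroup that they generate.
Then $F$ is free nilpotent of class $c$, and every element of $L$ has
a multiple by a $\pi$-number that lies in $F$. If $K\unlhd F$, then
the \emph{isolator}
\[
   \{\,v\in L: nv\in K\text{ for some $\pi$-number }n\,\}
\]
is an ideal of $L$. An element of $F$ is both a group word and a Lie
polynomial, and the two readings agree when elements of $L$ are
substituted for the generators.

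By hypothesis, an element of $F$ can also be evaluated at any
quadruple in $\calC^4$. For $\Omega\subseteq\calC^4$, let
$K(\Omega)\unlhd F$ consist of the words that vanish on $\Omega$. Let
$I(\Omega)$ be its isolator, and put $L(\Omega)=L/I(\Omega)$. The
kernel of the homomorphism $F/K(\Omega)\to L(\Omega)$ is the
$\pi$-torsion subgroup of $F/K(\Omega)$. We abbreviate
\[
   K=K(\calC^4),\qquad I=I(\calC^4),\qquad M=L(\calC^4),
\]
and we keep the names $x,y,a,b$ for the images of the generators.
Finally, let $D$ be the set of all $F$-conjugates of $x,y,a,b$. Every
value of a word in $D$ lies in $\calC$.

\begin{lemma}\label{generic}
\begin{enumerate}
\item[(i)] The set $D$ spans $L$ over $\Lambda$.
\item[(ii)] Every map $\{x,y,a,b\}\to D$ induces an endomorphism of
$M$.
\item[(iii)] For every $v\in M$ there is a derivation of $M$ that
kills $x,y,b$ and sends $a$ to $[a,v]$.
\end{enumerate}
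\end{lemma}

\begin{proof}
The span of $D$ is invariant under $\exp(\ad z)$ for each generator
$z$, and so under its logarithm $\ad z$. It contains the generators,
so (i) follows.

A map as in (ii) extends to an endomorphism $\phi$ of $L$ that
preserves $F$. For $r\in F$, a value of $\phi(r)$ on $\calC^4$ is also
a value of $r$ on $\calC^4$. So $\phi$ preserves $K$, and hence $I$.

For (iii), we may lift $v$ to $L$ and scale it by a $\pi$-number so
that $v\in F$. For $t\in\mathbb Z$, let $\phi_t$ be the endomorphism
of $L$ that fixes $x,y,b$ and sends $a$ to $a\exp(t\ad v)\in D$. Let
$r\in I$. Then
\[
   \phi_t(r)=r_0+tr_1+\dots+t^{c-1}r_{c-1}
\]
with $r_i\in L$ independent of $t$. Here $r_1=\delta(r)$, where
$\delta$ is the derivation of $L$ that kills $x,y,b$ and sends $a$ to
$[a,v]$. By (ii), $\phi_t(r)\in I$ for $t=0,\dots,c-1$. The
Vandermonde determinant of these integers is a unit in $\Lambda$, so
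$r_1\in I$. Thus $\delta$ preserves $I$.
\end{proof}

\begin{lemma}\label{two}
Suppose that $x\ne0$ in $M$. Then there are words $d_1,d_2\in D$,
involving only $x,y,a$, such that the subalgebra of $M$ generated by
their images contains an element $w\ne0$ with $W^2=0$.
\end{lemma}

\begin{proof}
Let $h\ge0$ be minimal such that $X^{h+1}=0$ on $M$. Then $h<c$. Put
\[
   u=\begin{cases} x & \text{if } h\le2,\\
                   yX^h & \text{if } h\ge3.\end{cases}
\]
If $h\ge3$ and $yX^h=0$, then substituting elements of $D$ for $y$
gives $X^h=0$, by Lemma~\ref{generic}(i) and (ii). This contradicts
the choice of $h$. So $u\ne0$ in both cases. Also $U^3=0$, by
Lemma~\ref{filtration}(i) when $h\ge3$.

If $aU^2=0$, then substituting elements of $D$ for $a$ gives $U^2=0$,
and we put $w=u$. If $aU^2\ne0$, then Lemma~\ref{levitzki} applies,
because the derivations in Lemma~\ref{generic}(iii) kill $u$. Either
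way we obtain $w\ne0$ in the subalgebra generated by $u$ and $a$, with
$W^2=0$ and $w\in\{u\}\cup MU^2$.

If $h\le2$, take $d_1=x$ and $d_2=a$. Suppose that $h\ge3$. By
Lemma~\ref{filtration}, $w\in MX^h$ and there is $z\in M$ with
$[z,x]=w$ and $[w,z]=0$. Choose a $\pi$-number $n$ such that $nz$ is
the image of some $t\in F$. Then, in $M$,
\[
   x^t=x\exp(n\ad z)=x-nw.
\]
The endomorphism that fixes $x,y,a$ and sends $b$ to $a$ also fixes
$w$. Applying it, we may assume that $t$ involves only $x,y,a$. Take
$d_1=x$ and $d_2=x^t$.
\end{proof}

\begin{lemma}\label{main}
If $\HP(G)=1$, then the elements of $\calC$ have finite order, and
this order is a $\pi$-number.
\end{lemma}

\begin{proof}
Suppose not. Then $x\ne0$ in $M$. Take $d_1,d_2,w$ as in
Lemma~\ref{two}. Then $w$ is the image of $f(d_1,d_2)$ for some Lie
polynomial $f=f(x,y)$. After multiplying $w$ by a $\pi$-number, we may
assume that $f\in F$. Since $[b,w,w]=0$ in $M$, there is a
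$\pi$-number $n$ such that
\[
   r(x,y,a)=n\,[a,f(x,y),f(x,y)]
\]
lies in $F$ and $r(d_1,d_2,b)\in K$.

Let $\Pi\subseteq\calC^2$ be the set of values of the pair of words
$(d_1,d_2)$ on $\calC^3$. It is invariant under simultaneous
conjugation by $G$. As $b$ does not occur in $d_1$ or $d_2$, we have
\begin{equation}\label{rel}
   r(g_1,g_2,g)=1\qquad\text{for all }(g_1,g_2)\in\Pi
   \text{ and all }g\in\calC.
\end{equation}

Now let $\Omega=\Pi\times\Pi\subseteq\calC^4$, and put $w_1=f(x,y)$
and $w_2=f(a,b)$. By \eqref{rel}, the words $r(x,y,d)$ and $r(a,b,d)$
lie in $K(\Omega)$ for every $d\in D$. So $[d,w_i,w_i]=0$ in
$L(\Omega)$ for $i=1,2$. Since $D$ spans $L$, we obtain
\[
   [w_2,w_1,w_1]=[w_1,w_2,w_2]=0\qquad\text{in }L(\Omega).
\]
Hence $w_1$ and $w_2$ generate a subgroup of $L(\Omega)$ of class at
most $2$.

By (N1), $F/K(\Omega)$ has a normal subgroup without $\pi$-torsion
whose index is a $\pi$-number $m$. This subgroup embeds in
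$L(\Omega)$, and it contains the images of $w_1^m$ and $w_2^m$. So
these images generate a subgroup of $F/K(\Omega)$ of class at most
$2$.

Let $(g_1,g_2)\in\Pi$ and $t\in G$, and evaluate at
$(g_1,g_2,g_1^t,g_2^t)\in\Omega$. We find that every two conjugates of
$f(g_1,g_2)^m$ generate a group of class at most $2$. By
Lemma~\ref{classtwo},
\[
   f(g_1,g_2)^{mq}\in\HP(G)=1.
\]
The $\pi$-number $mq$ does not depend on $(g_1,g_2)$. Therefore
$f(d_1,d_2)^{mq}\in K$. This says that $w=0$ in $M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $R$ be a normal radical subgroup of $G$ with $\HP(G/R)=1$, and let
$g\in\calC$. The hypothesis passes to $G/R$, so by Lemma~\ref{main}
there is a $\pi$-number $e$ with $g^e\in R$. By Theorem~\ref{plotkin},
$g^e\in\HP(G)$.

To see that $e$ can be chosen in terms of $c$ alone, take the free
group on $\xi,\tau_1,\tau_2,\dots$. Let $G^*$ be its largest quotient
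in which every four conjugates of $\xi$ generate a group of class at
most $c$. By what we have proved, $\xi^e\in\HP(G^*)$ for some
$\pi$-number $e=e(c)$. Given $t_1,\dots,t_s\in G$, there is a
homomorphism $G^*\to G$ with $\xi\mapsto g$ and $\tau_i\mapsto t_i$
for $i\le s$. So the elements $(g^e)^{t_i}$ generate a nilpotent
group. This proves (i), and (ii) follows from Lemma~\ref{roots}.
\end{proof}

The last paragraph also shows that the class of a subgroup generated
by $s$ conjugates of $g^e$ is bounded in terms of $s$ and $c$.

\section{Proof of Theorem B}

We first prove (i). Let $g_1,g_2\in\calC$. Any four conjugates of
$[g_1,g_2]$ lie in the derived subgroup of a group generated by eight
elements of $\calC$. By Theorem~\ref{thmA}(ii), $[g_1,g_2]\in\HP(G)$.
Hence $\gen{\calC}'\le\HP(G)$.

Suppose also that pairs of elements of $\calC$ generate polycyclic
groups. For $t\in G$ and $g\in\calC$, the subgroup
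\[
   E(t,g)=\gen{\,[t,g^j]:j\in\mathbb Z\,}
\]
lies in $\gen{g,g^t}$, so it is finitely generated. Let
$H=\gen{g_1,\dots,g_s}$ with $g_i\in\calC$. We define finitely
generated subgroups $B_0,\dots,B_s$ of $H'$. Put $B_0=1$. Given
$B_{i-1}$, choose a finite generating set $T_i$ of
$\gen{B_{i-1},g_{i+1},\dots,g_s}$, and let $B_i$ be generated by
$B_{i-1}$ and the groups $E(t,g_i)$ with $t\in T_i$.

Put $H_i=\gen{B_i,g_{i+1},\dots,g_s}$, so that $H_0=H$. For $i\ge1$,
the group $H_i$ is generated by the conjugates of $T_i$ under
$\gen{g_i}$, while $H_{i-1}=\gen{T_i,g_i}$. So $H_i$ is normal in
$H_{i-1}$ with cyclic quotient. Finally, $H_s=B_s$ is a finitely
generated subgroup of $\HP(G)$, so it is nilpotent. Thus $H$ is
polycyclic, and (i) is proved.

For (ii) we combine Theorem~\ref{thmA} with the Fitting height
argument of \cite[Section 3]{FGG}. If $A\ne1$ is a finite solvable
group, let $\psi(A)$ be the smallest normal subgroup of $A$ whose
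quotient has smaller Fitting height. Then $1\ne\psi(A)\le F(A)$, where
$F(A)$ is the Fitting subgroup.

\begin{lemma}[{\cite[Lemmas 3.5 and 3.7]{FGG}}]\label{fgg}
{\rm (a)} Let $H$ be a finite solvable group and let $a\in H$ have
prime order. Consider the subgroups $A$ generated by five
$H$-conjugates of $a$ that are conjugate to one another in $A$. If $A$
has the largest Fitting height among these, then $\psi(A)\le F(H)$.

{\rm (b)} If $\psi(A)\le Z(A)$ then $A$ is abelian.
\end{lemma}

The class of groups whose finitely generated subgroups are finite and
solvable is closed under extensions and directed unions. So $G$ has a
largest normal subgroup in this class. The hypothesis of (ii) passes
to quotients, so we may assume that this subgroup is trivial, and we
must show that $\calC=\{1\}$. Suppose not. Passing to a power, we may
assume that the elements of $\calC$ have prime order.

Among the subgroups $A$ generated by five elements of $\calC$ that are
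conjugate in $A$, choose one of largest Fitting height. Let $a$ be one
of its five generators. As in \cite[Theorem 3.8]{FGG}, there are a
prime $p$, an element $b\in\calC$ and a $p$-element $u$ with
\[
   1\ne u\in\psi(A)\cap\gen{a,b}.
\]
Indeed, if $a$ does not centralize $\psi(A)$, choose a $p$-element
$t\in\psi(A)$ with $[a,t]\ne1$, and put $b=a^t$ and $u=[a,t]$.
Otherwise $\psi(A)\le Z(A)$, so $A=\gen{a}$ by Lemma~\ref{fgg}(b), and
we put $u=b=a$.

For $g\in G$, the group $H=\gen{A,a^g,b^g}$ is finite and solvable,
and it contains $u^g$. By Lemma~\ref{fgg}(a), $u\in O_p(H)$. So every
two conjugates of $u$ generate a $p$-group. Any four conjugates of $u$
lie in a finite group generated by eight elements of $\calC$. By the
Baer--Suzuki theorem in that group they generate a $p$-group, and by
hypothesis its class is at most $p-1$.

Now apply Theorem~\ref{thmA}(i) with $c=p-1$. Since $p$ does not
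divide $e$, we get $u\in\HP(G)$. So the normal closure of $u$ is a
nontrivial locally finite $p$-group. This contradiction proves (ii).
\qed

\section{Proofs of the Corollaries}

We use Mal'cev's theorem \cite[Theorem 3.6]{Weh}: a solvable subgroup
of $\GL(n,k)$ has a normal subgroup, of index bounded in terms of $n$,
that is triangularizable over the algebraic closure of $k$.

\begin{proof}[Proof of Corollary~\ref{local}]
In (1), the uniform version of Gromov's theorem \cite{Gr} (see also
\cite{ST}) gives integers $l$ and $c$, depending only on $n$, such
that each of the groups in question has a nilpotent subgroup of class
at most $c$ and index at most $l$. Apply Theorem~\ref{thmA}(i) to the
class of $g^{l!}$.

In (2), Mal'cev's theorem gives $l=l(n)$ such that every eight
conjugates of $g^l$ generate a triangularizable group. Its derived
subgroup has class at most $n-1$, and is torsion-free or a $p$-group
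with $p\ge n$. Apply Theorem~\ref{thmB}(i) with $c=n-1$. For $m$ we
take the product of the exponents found in the two parts.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{vcd}]
Let $G_0$ be a torsion-free normal subgroup of finite index in $G$
with finite cohomological dimension $d$. Let $S$ be a solvable
subgroup of $G_0$. It has Hirsch length at most $d$ \cite{St}. So its
Fitting subgroup $F(S)$ is nilpotent of class at most $d$, with a
rational Lie algebra of dimension at most $d$. Since
$C_S(F(S))=Z(F(S))$, the group $S/Z(F(S))$ acts faithfully on this Lie
algebra. By Mal'cev's theorem, $S$ has a normal subgroup of bounded
index whose derived subgroup acts unipotently, and is therefore
nilpotent.

Consequently there is an integer $m$ such that, in every solvable
subgroup of $G$, the $m$th powers generate a group whose derived
subgroup is torsion-free nilpotent of class at most $d$. Moreover the
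solvable subgroups of $G$ have bounded derived length. So locally
solvable subgroups of $G$ are solvable, and $G$ has a largest solvable
normal subgroup $R$.

Let $\calC=g^G$, and suppose that every $32$ elements of $\calC$
generate a solvable group. Let $H$ be generated by four elements of
$\calC$, and let $u\in H$. Every eight conjugates of $u$ generate a
solvable group, so Theorem~\ref{thmB}(i) applies to the class of
$u^m$ and gives $u^m\in R$. Thus $HR/R$ is finitely generated,
solvable and periodic, and hence finite.

Let $P$ be the Fitting subgroup of $R\cap G_0$, and put
$N=C_{G_0}(P)$. Then $N\unlhd G$, and $N\cap R=Z(P)$ is central in
$N$. The group $G/N$ embeds in $G/G_0\times\Aut(P)$, so it is linear
over $\mathbb Q$. By the four conjugates theorem for linear groups
\cite[Corollary 1.2]{FGG}, $\gen{\calC}N/N$ is solvable.

Let $x\in\calC$ and $t\in N$, and put $v=[x,t]=x^{-1}x^t$. Two
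conjugates of $v$ generate a subgroup of $N\cap H$ for some $H$ as
above. This subgroup is torsion-free, and it is finite modulo its
center because $HR/R$ is finite. By Schur's theorem it is abelian. So
the normal closure of $v$ is abelian, and $v\in R$. Hence
$\gen{\calC}$ centralizes $NR/R$, and $\gen{\calC}\cap N$ is solvable.
It follows that $\gen{\calC}$ is solvable. The converse is clear.
\end{proof}

\end{document}
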